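\documentclass[prl,twocolumn]{revtex4}
\usepackage{times,amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\av}{\mathbb{E}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Exact stripe ground state of attractive fermions with anisotropic spin-dependent Fermi surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional attractive Hubbard model in which one spin species hops mainly along $x$ and the other mainly along $y$. A gapless superfluid and a Cooper-pair Bose metal have been proposed for this model on the basis of mean-field theory and numerics. We determine its many-body ground state rigorously, with no ansatz, in a two-parameter scaling limit of weak coupling, low density and strong anisotropy. Up to a sharp value of the weak hopping, the ground state is neither of these liquids but a crystal of {\it diagonal stripes}. We obtain the energy, the density profile and the threshold in closed form. Below the threshold the limiting momentum distribution has no Fermi surface, and the condensate fraction tends to zero. We also show that at strong coupling, in the extreme anisotropic limit, the fourth-order ring exchange leaves a finite fraction of the pairs frozen at all densities $3/4<n\le1$.
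\end{abstract}
\maketitle

What replaces the BCS superfluid when the Fermi surfaces of two attracting species fail to match is one of the oldest questions about paired fermions \cite{FFLO,sarma}. The mismatch does not require a spin polarization. It can be built into the hopping with a spin-dependent optical lattice \cite{liu04}, and it is a characteristic property of altermagnetic metals \cite{alter}.

Feiguin and Fisher \cite{FF09} introduced the simplest model of this kind, an attractive Hubbard model with two anisotropic Fermi surfaces at right angles. In BCS theory they found a normal state at weak coupling and a gapless superfluid (G-SF) at intermediate coupling. From a strong-coupling mapping to bosons with ring exchange \cite{DBL}, they also argued for a Cooper-pair Bose metal (CPBM). They left open whether either paired state belongs to the true phase diagram.

Later work has been numerical or approximate, and it is not in agreement. A descendant of the CPBM was found on the two-leg ladder \cite{ladder}. In two dimensions, diagrammatic Monte Carlo found an incommensurate density wave and $p$-wave superfluids instead \cite{guk14}, and there is checkerboard order at half filling \cite{guk17}. Constrained-path Monte Carlo reports a CPBM over a wide range of fillings, coexisting with the density wave at the strongest anisotropy \cite{cao,tan}. The stability of the G-SF is still under study at the mean-field level \cite{tolbatov}. To our knowledge the ground state has not been determined rigorously anywhere away from half filling.

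In this paper we do so in a scaling limit at strong anisotropy. The idea is that a dilute fermion moving along a row crosses many columns within one wavelength. The density of the other species then acts on it as a classical potential, although the interaction remains as large as the Fermi energy. We prove this, and reduce the two-dimensional many-body problem to a one-dimensional variational problem.

Without weak hopping, the latter is the Peierls--Fr\"ohlich problem, whose solution by a one-gap potential is due to Belokolos \cite{belokolos}. Such potentials also occur in related Peierls and Gross--Neveu models \cite{peierls,thies} and in the periodic Lieb--Thirring inequality \cite{FGL}. What is new here is the many-body reduction, the exact threshold in the weak hopping, and the proof that every low-energy state has the same two-dimensional order.

We consider an $L\times L$ square lattice with open boundaries and the Hamiltonian of Ref.~\cite{FF09},
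\begin{eqnarray}
H&=&\sum_{k,\sigma}\epsilon_\sigma(k)c^\dagger_{k\sigma}c_{k\sigma}-|U|\sum_r n_{r\up}n_{r\dn},\\
\epsilon_\up(k_x,k_y)&=&\epsilon_\dn(k_y,k_x)=-2t_a\cos k_x-2t_b\cos k_y ,\nonumber
\end{eqnarray}
with $N_\up=N_\dn=N/2$ and density $n=N/L^2$. We set $t_a=1$ and write
\begin{equation}
|U|=g,\qquad n=2g\nu,\qquad t_b=g^2\tau ,
\label{scaling}
\end{equation}
with $N/2$ rounded to an integer. Rescaled lengths are $X=gx$, $Y=gy$ and $\Lambda=gL$. All limits refer to $g\to0$ and $\Lambda\to\infty$ at fixed $\nu>0$ and $\tau\ge0$. In particular, the thermodynamic limit may be taken first. The letter $C$ denotes constants that depend at most on $\nu$ and $\tau$.

The answer involves the functions
\begin{eqnarray}
f(X)&=&\frac18\sum_{j\in\mathbb Z}\mathrm{sech}^2\frac{X-j/\nu}{4}\nonumber\\
&=&\nu\sum_{j\in\mathbb Z}\frac{4\pi^2j\nu}{\sinh(4\pi^2j\nu)}\,e^{2\pi ij\nu X},\label{f}\\
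e(\nu)&=&-\frac{\nu}{24}+\nu\sum_{j\ge1}\frac{j}{e^{j/2\nu}-1}.\label{e}
\end{eqnarray}
The two forms of $f$ are related by Poisson summation. Let $\eK,\eE$ be the complete elliptic integrals of parameter $m$, and $\eK',\eE'$ those of parameter $1-m$. Fix $m$ by $\eK'/\eK=4\pi\nu$, put $p=\eK'/2\pi$, and define
\begin{equation}
\tau_c(\nu)=\frac{p^2}{2}\Big(1+m-\frac{2\eE'}{\eK'}\Big)-\frac14\frac{de}{d\nu}.
\label{tauc}
\end{equation}
This threshold is positive and tends to $1/96$ as $\nu\to0$.

To describe the order, we take a site-resolved snapshot of the occupations. We lay over it a randomly placed grid of blocks $B$ of side $\ell=\lceil g^{-9/10}\rceil$. The coarse-grained density is $\hat\rho_\sigma(X,Y)=N_{B\sigma}/g\ell^2$, where $N_{B\sigma}$ counts the spin-$\sigma$ fermions in the block containing $(X,Y)$. The rescaled block size $g\ell$ tends to zero.

{\it Theorem.} Let $E_0$ be the ground-state energy. Let $\Psi$ be a ground state, or any state with the same $N_\up,N_\dn$ and energy $E_0+o(g^3L^2)$.

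(i) For $\tau\le\tau_c$,
\begin{equation}
(E_0+2N)/g^3L^2\to e(\nu).
\end{equation}
For $\tau>\tau_c$ the upper limit is strictly smaller than $e(\nu)$.

(ii) For $\tau\le\tau_c$, let $W$ be a square window of any fixed size in the $(X,Y)$ plane, placed at random in the sample. Averaged over windows, grids and snapshots of $\Psi$,
\begin{equation}
\min_{\pm,\,c}\sum_\sigma\int_W|\hat\rho_\sigma(X,Y)-f(X\pm Y+c)|^2\to0 .
\end{equation}

(iii) For $\tau<\tau_c$, the $\up$ momentum distribution at $k_x=gk$, averaged over $k_y$, tends weakly to the analytic function $\nu|\hat\phi(k)|^2$. Here $\phi$ is the Wannier function of the lowest band of $-\partial^2-f$. The same holds for $\dn$ with $x\leftrightarrow y$. Moreover $\|b\Psi\|^2=o(N)$, uniformly over all pair operators $b=\sum\varphi_{rr'}c_{r\up}c_{r'\dn}$ with $\sum|\varphi_{rr'}|^2=1$.

The density of both species is thus modulated, with a relative amplitude of order one, at the wave vector $\pi n(1,\pm1)=(2k_F,\pm2k_F)$ and its harmonics. This excludes any uniform liquid. At small $\nu$ the stripes are isolated objects with one $\up$ fermion per row and one $\dn$ fermion per column, bound by $U^2/24t_a$ per pair.

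We begin the proof with the one-dimensional problem, writing $\langle\cdot\rangle$ for the spatial mean of a periodic function. The Lam\'e potential
\begin{equation}
V_*(X)=2p^2\big[m\,\mathrm{sn}^2(pX)-\eE'/\eK'\big]
\end{equation}
has period $2\eK/p=1/\nu$. The Fourier series of $\mathrm{sn}^2$ and Legendre's relation $\eE\eK'+\eE'\eK-\eK\eK'=\pi/2$ show that $V_*=-f$. It is classical \cite{WW,FGL} that $-\partial^2+V_*$ has just two bands, $[E_1,E_2]$ and $[E_3,\infty)$, where
\begin{eqnarray}
&E_1=p^2(m-2\eE'/\eK'),&\nonumber\\
&E_2=E_1+p^2(1-m),\qquad E_3=E_1+p^2 .&
\end{eqnarray}
Its diagonal Green function is
\begin{equation}
G(X,z)=\frac{\lambda(X)-z}{2\sqrt{R(z)}},\qquad R(z)=\prod_{i=1}^3(E_i-z),
\label{green}
\end{equation}
with $\lambda=\lambda_0-V_*/2$ and $\lambda_0=(E_1+E_2+E_3)/2$. The root is positive for $z<E_1$.

Substituting $E=E_1+p^2(1-m)\sin^2u$ in the lower band and $E=E_3-p^2m\sin^2u$ in the gap, and using Legendre's relation again, we find
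\begin{eqnarray}
&\displaystyle\int_{E_1}^{E_2}\!\frac{dE}{\sqrt{|R|}}=4\pi,\qquad\int_{E_1}^{E_2}\frac{\lambda_0-E}{\sqrt{|R|}}\,dE=0,&\nonumber\\
&\displaystyle\int_{E_2}^{E_3}\!P(E)\,dE=1,\qquad P(E)\equiv\frac{2(E-\lambda_0)}{\sqrt{|R|}}.&
\label{periods}
\end{eqnarray}
The first two identities show that the filled lower band has density $\pi^{-1}\int\im G\,dE=2(\lambda-\lambda_0)=f$, so that it is self-consistent. They also show that $E_1<\lambda_0<E_2$. Hence $P$ is a probability density on the gap. We call its mean $\mu$. We will see that $de/d\nu=2\mu$, so that Eq.~(\ref{tauc}) reads $2\tau_c=E_3-\mu$.

For any continuous periodic $V$, let $\cN(E)$ be the integrated density of states of $-\partial^2+V$, and let $\Phi(E)=\int_{-\infty}^E\cN$. Let $P_\tau$ be the distribution of $\mu+2\tau\cos k$ for uniformly distributed $k$. The functional that we will need is
\begin{equation}
\cF[V]=\tfrac12\langle V^2\rangle-\int\Phi(E)P_\tau(E)\,dE .
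\end{equation}

We minimize $\cF$ with a sum rule, a periodic relative of the KdV trace formula \cite{ZF,LT}. The Floquet exponent $w(z)$ has the following standard properties \cite{JM}. It is analytic for $\im z>0$, with $-\pi/2\le\arg w\le0$, and it is continuous up to the real axis. There $w=\gamma-i\pi\cN$, where $\gamma\ge0$ is the Lyapunov exponent. Its derivative is $-w'=\langle G\rangle=\int d\cN/(E-z)$. Second-order perturbation theory gives, as $\kappa\to\infty$,
\begin{equation}
w(-\kappa^2)=\kappa+\frac{\langle V\rangle}{2\kappa}-\frac{\langle V^2\rangle}{8\kappa^3}+o(\kappa^{-3}).
\end{equation}

Now define
\begin{equation}
Q(z)=1-2\int_{E_1}^z\frac{\lambda_0-z'}{\sqrt{R(z')}}\,dz',
\end{equation}
and write $Q=\theta-i\alpha$ on the real axis. By Eq.~(\ref{periods}), $\theta>1$ below $E_1$ and $\theta=1$ on the lower band. Across the gap $\theta$ falls to zero with slope $-P$, and it vanishes on the upper band. The function $\alpha$ is positive inside the two bands and zero elsewhere. Since $Q$ grows only as $|z|^{1/2}$, it follows that $-\pi/2\le\arg Q\le0$ in the upper half plane. At infinity
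\begin{equation}
Q(-\kappa^2)=4\kappa+\omega\kappa^{-3}+O(\kappa^{-5}),
\end{equation}
which defines $\omega$. The $1/\kappa$ term is absent by the choice of $\lambda_0$, and the constant is absent because $\theta=0$ on the upper band.

Therefore $-Qw$ is a Herglotz function, that is, it maps the upper half plane to itself. Its spectral measure is $(\alpha\gamma/\pi+\theta\cN)dE$. The mass of this measure is the coefficient of $\kappa^{-2}$ in $-Qw$, which is $\frac12\langle V^2\rangle-\omega$. An integration by parts then gives
\begin{eqnarray}
\cF[V]&=&\omega+\frac1\pi\int\alpha\gamma\,dE+\int\beta\,d\cN ,\label{sumrule}\\
\beta(E)&=&\int_E^\infty\!\theta\,dE'-\int(E'-E)_+P_\tau(E')\,dE'.\nonumber
\end{eqnarray}

We claim that for $2\tau\le E_3-\mu$, the function $\beta$ vanishes on the bands and is positive elsewhere. The density $P$ is an arcsine law times the increasing factor $(E-\lambda_0)/\sqrt{E-E_1}$. So $\mu$ lies in the upper half of the gap, and $P_\tau$ is supported in the gap. As $P$ and $P_\tau$ have equal mass and mean, $\beta=0$ on the bands and $\beta=\int_E^{E_1}(\theta-1)>0$ below $E_1$.

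In the gap $\beta''=P-P_\tau$. For $2\tau=E_3-\mu$, the ratio $P_\tau/P$ decreases strictly from $+\infty$ along the support of $P_\tau$. Hence $\beta''$ has the sign pattern $+,-,+$, the last sign being forced by the equal masses and means. Since $\beta$ and $\beta'$ vanish at both ends of the gap, $\beta>0$ in between. Decreasing $\tau$ can only increase $\beta$, by convexity of $(E'-E)_+$. This proves the claim. Thus $\cF\ge\omega$, and equality holds for $V_*$, which has $\gamma=0$ on the bands and no states elsewhere.

The minimum can be evaluated without further elliptic integrals. Let $t_*$ be the kinetic energy density of the filled band. For the moment {\it define} $e(\nu)=2t_*-\langle f^2\rangle$, so that $e=2\omega+2\mu\nu$ by $\cF[V_*]=\omega$. Consider any periodic density matrix $0\le\Gamma\le1$, with kinetic energy density $t$ and density $\rho$. Applying $\cF\ge\omega$ at $\tau=0$ to $V=-\rho$ gives
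\begin{equation}
2t-\langle\rho^2\rangle\ge2\omega+2\mu\langle\rho\rangle .
\end{equation}
So $e(\nu)$ is the minimum of $2t-\langle\rho^2\rangle$ at density $\nu$, and $de/d\nu=2\mu$.

Dilating the minimizer gives $e(a\nu)\le2a^3t_*-a^2\langle f^2\rangle$, with equality at $a=1$. Hence $d(e/\nu^3)/d\nu=\langle f^2\rangle/\nu^4$. Comparison with the uniform Fermi sea gives $2\pi^2\nu^3/3-\langle f^2\rangle\le e\le2\pi^2\nu^3/3$, so $e/\nu^3\to2\pi^2/3$ as $\nu\to\infty$. Integrating the Fourier series (\ref{f}) term by term,
\begin{equation}
e=\frac{2\pi^2\nu^3}{3}\,\mathcal E(4\pi\nu)-\nu^2,\quad
\mathcal E(y)=1-\sum_{j\ge1}\frac{24j}{e^{2\pi jy}-1}.
\end{equation}
Here $\mathcal E$ is the Eisenstein series of weight two. Its modular transformation, $\mathcal E(y)=6/\pi y-\mathcal E(1/y)/y^2$, yields Eq.~(\ref{e}).

We now return to the lattice and construct a trial state. The Wannier functions $\phi(X-j/\nu)$ are smooth, orthonormal and exponentially localized \cite{kohn}. In row $y$ we fill the $\up$ orbitals $\sqrt g\,\phi(g(x-y)-j/\nu)$, and in column $x$ the $\dn$ orbitals $\sqrt g\,\phi(g(y-x)-j/\nu)$. We cut off the tails at a large distance, keep the orbitals that fit in the sample, and orthonormalize. Their Gram matrix is close to the identity, so these steps change the energy and the density by arbitrarily small relative amounts. The particle number is fixed exactly by starting at a slightly larger $\nu$ and deleting orbitals.

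In this Slater determinant the $t_b$ hopping has zero expectation. Since $f$ is even, {\it both} species have density $gf(X-Y)$ to leading order. Therefore, for every $\tau$,
\begin{equation}
E_0+2N\le g^3L^2[e(\nu)+o(1)].
\label{upper}
\end{equation}

For $\tau>\tau_c$ one can do better. Start from the crystal at $\nu-\delta$, and put the missing fermions in wave packets from the bottom of the upper band. Each packet follows the stripes coherently across a large fixed number of adjacent rows (or columns). It costs an energy arbitrarily close to $g^2(E_3-2\tau)$, which is less than $g^2\mu$. For small $\delta$ the packets of each spin can be kept apart, and those of opposite spins attract. Since $de/d\nu=2\mu$, the energy is strictly below $e(\nu)$. This proves the last statement of (i).

We next prove the lower bound for $\tau\le\tau_c$. Write $H+2N=T+T_b-gD(0)$, where $T_b$ is the weak hopping and
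\begin{eqnarray}
T&=&\sum_r\big[|c_{r+\hat x,\up}-c_{r\up}|^2+|c_{r+\hat y,\dn}-c_{r\dn}|^2\big],\nonumber\\
D(d)&=&\sum_r n_{r\up}n_{r+d,\dn}.
\end{eqnarray}
Here $|c|^2=c^\dagger c$, and we regard $\Psi$ as a state on $\mathbb Z^2$ that is empty outside the sample. We use the same letters for expectation values in $\Psi$.

The first step is to show that the contact interaction may be smeared. In {\it any} state,
\begin{equation}
D(0)\le C\sqrt{NT},\quad\big|\sqrt{D(d)}-\sqrt{D(0)}\big|\le C\sqrt{|d|T}.
\label{smear}
\end{equation}
To see this we split the momenta, in the spirit of Rumin's proof of the Lieb--Thirring inequality \cite{rumin}. Let $c^k_\up$ be the field $c_\up$ restricted to $|k_x|\le k$, and $c^k_\dn$ the field $c_\dn$ restricted to $|k_y|\le k$. For products of two fields put $\|ab\|^2=\sum_r\|a_rb_r\Psi\|^2$, so that $D(0)=\|c_\up c_\dn\|^2$.

By the Pauli principle $c^k_{r\sigma}$ has operator norm at most $\sqrt{k/\pi}$. The number of fermions with momentum beyond $k$ is at most $\pi^2T/4k^2$. Hence each term on the right of
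\begin{equation}
c^{2k}_\up c^{2k}_\dn-c^k_\up c^k_\dn=(c^{2k}_\up-c^k_\up)c^{2k}_\dn+c^k_\up(c^{2k}_\dn-c^k_\dn)
\end{equation}
has norm at most $C\sqrt{T/k}$. Summing over $k,2k,4k,\dots$ gives
\begin{equation}
\|c_\up c_\dn-c^k_\up c^k_\dn\|\le C\sqrt{T/k}.
\label{dyadic}
\end{equation}
Since $\|c^k_\up c^k_\dn\|^2\le kN/\pi$, the choice $k=\sqrt{T/N}$ proves the first bound in Eq.~(\ref{smear}).

For the second bound, note that
\begin{equation}
D(d)=\sum_r\|c_{r-d_x\hat x,\up}\,c_{r+d_y\hat y,\dn}\Psi\|^2 .
\end{equation}
Each species is displaced only along the direction in which it has kinetic energy. Equation (\ref{dyadic}) also holds for the displaced fields. The displacement changes $c^k_\up c^k_\dn$ by at most $2|d|\sqrt{kT/\pi}$ in norm. Taking $k=1/|d|$ completes the proof of Eq.~(\ref{smear}).

Equations (\ref{upper}) and (\ref{smear}), with $|T_b|\le2g^2\tau N$, give $T\le Cg^2N$ and $D(0)\le CgN$. We may neglect errors $o(g^2N)$, which is the same as $o(g\Lambda^2)$. Averaged over the placement of the grid, $\sum_BN_{B\up}N_{B\dn}/\ell^2$ is a convex combination of the $D(d)$ with $|d|\le2\ell$. So we can replace the interaction by
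\begin{equation}
-\frac g{\ell^2}\sum_BN_{B\up}N_{B\dn}=-g\int\hat\rho_\up\hat\rho_\dn\,dX\,dY ,
\end{equation}
with an error at most $C\sqrt{g\ell}\,g^2N$. We also drop the $t_b$ bonds between different blocks, at an average cost of at most $2t_bN/\ell$. Finally we enlarge the sample to a union of blocks with empty edges, which changes $\Lambda$ by $o(1)$.

The second step makes $\hat\rho_\sigma$ classical, by a Gaussian form of IMS localization \cite{IMS}. We measure every $N_{B\sigma}$ with Gaussian noise of width $s=g^{-3/4}$. The outcome $v$ leaves the state
\begin{equation}
\Psi_v\propto\exp\Big[-\sum_{B,\sigma}(v_{B\sigma}-N_{B\sigma})^2/4s^2\Big]\Psi .
\end{equation}
Let $\av$ denote the average over grids and outcomes. On average the measurement leaves the statistics of the occupations unchanged, and it multiplies hopping terms between different blocks by $e^{-1/4s^2}$. Thus $T$ changes by at most $N/2s^2\ell=o(g^2N)$.

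Let $\bar\rho_\sigma$ be the expectation of $\hat\rho_\sigma$ in $\Psi_v$. It predicts $\hat\rho_\sigma$ in mean square at least as well as $v/g\ell^2$ does, so
\begin{equation}
\av\langle(\hat\rho_\sigma-\bar\rho_\sigma)^2\rangle_{\Psi_v}\le(s/g\ell^2)^2\le g^{1/10}.
\label{variance}
\end{equation}
We can therefore replace $\hat\rho_\up\hat\rho_\dn$ by $\bar\rho_\up\bar\rho_\dn$. The identity
\begin{equation}
-\bar\rho_\up\bar\rho_\dn=-\tfrac12\bar\rho_\up^2-\tfrac12\bar\rho_\dn^2+\tfrac12(\bar\rho_\up-\bar\rho_\dn)^2
\label{split}
\end{equation}
then separates the rows from the columns, up to a nonnegative term. Diagonal stripes are the configurations for which this separation will lose nothing.

The third step is to treat one strip of $\ell$ rows for the $\up$ fermions; strips of columns for $\dn$ are identical. We include a term $-g^2\mu N$ in the energy. The weak hopping across the strip is diagonalized by standing waves $j=1,\dots,\ell$, which see the rescaled chemical potentials $\mu_j=\mu+2\tau\cos[\pi j/(\ell+1)]$. Let $0\le A_j\le1$ be the block of the one-body density matrix of $\Psi_v$ in channel $j$. Let $n(x)\le1$ be the site occupation and $\zeta(x)\le2$ the kinetic energy on the link $(x,x+1)$, both averaged over $j$.

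We pass to the continuum by linear interpolation, $(J\psi)(gx+gu)=g^{-1/2}[(1-u)\psi_x+u\psi_{x+1}]$ for $0\le u\le1$. Since $\|J\|\le1$, the matrices $\Gamma_j=JA_jJ^\dagger$ obey $0\le\Gamma_j\le1$. Their mean kinetic energy and mean density are
\begin{eqnarray}
\cT&=&\ell^{-1}\sum_j\Tr(-\partial^2\Gamma_j)=g^{-2}\sum_x\zeta(x),\\
g\rho(gx+gu)&=&(1-u)n(x)+un(x+1)-u(1-u)\zeta(x).\nonumber
\end{eqnarray}
Let $\tilde\rho$ be the step function $n(x)/g$. Using $|n(x+1)-n(x)|\le2\sqrt{\zeta(x)}$ and integrating over $u$, we obtain
\begin{equation}
\int\tilde\rho^2\le\int\rho^2+g\cT,\qquad\int(\tilde\rho-\rho)^2\le9g\cT ,
\label{interp}
\end{equation}
and $\int\tilde\rho=\int\rho+g^2\cT/6$. These errors are negligible, because $\cT\le C\Lambda$ on average. Also, $\bar\rho_\up$ is the block average of $\tilde\rho$, so that $\int\bar\rho_\up^2=\int\tilde\rho^2-\int(\tilde\rho-\bar\rho_\up)^2$.

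Put $V=-\rho$, and let $h=-\partial^2+V$ with Dirichlet conditions at the ends of the strip. In units of $g^2\ell$, the energy of the strip, including its share of the term $-\frac12\bar\rho_\up^2$, is at least
\begin{equation}
\frac1\ell\sum_j\Tr(h-\mu_j)\Gamma_j+\frac12\int V^2+\frac12\int(\tilde\rho-\bar\rho_\up)^2-Cg\cT .
\label{strip}
\end{equation}
We extend $V$ periodically, with period $\Lambda$. Dirichlet eigenvalues lie above the corresponding Bloch eigenvalues, so
\begin{equation}
\Tr(h-\mu_j)\Gamma_j\ge-\Tr(\mu_j-h)_+\ge-\Lambda\Phi(\mu_j).
\label{fill}
\end{equation}
The function $\Phi$ is convex, and $\mu_j$ is the expectation of $\mu+2\tau\cos k_y$ in the $j$th standing wave. Jensen's inequality, summed over $j$, gives $\ell^{-1}\sum_j\Phi(\mu_j)\le\int\Phi P_\tau$. The first two terms of Eq.~(\ref{strip}) are thus at least $\Lambda\cF[V]$.

From now on $\av$ also includes the average over strips and spins. Adding up the strips,
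\begin{equation}
\frac{\langle H\rangle_\Psi+2N}{g^3L^2}\ge2\,\av\cF[V]+2\mu\nu-o(1)\ge e(\nu)-o(1).
\end{equation}
Together with Eq.~(\ref{upper}), this proves (i).

We now turn to the structure of $\Psi$. Since the two bounds match, every nonnegative term that we dropped tends to zero on average. Let $\rho_\up(X,Y)$ and $\rho_\dn(X,Y)$ collect the profiles $\rho$ of all the strips. By Eqs.~(\ref{variance}), (\ref{split}), (\ref{interp}) and (\ref{strip}),
\begin{equation}
\hat\rho_\sigma-\rho_\sigma\to0,\qquad\rho_\up-\rho_\dn\to0
\label{lock}
\end{equation}
in mean square per unit area. By Eq.~(\ref{sumrule}),
\begin{equation}
\av\int\alpha\gamma\,dE\to0,\qquad\av\int\beta\,d\cN\to0 .
\label{slack}
\end{equation}

We first show that Eq.~(\ref{slack}) forces $V$, seen from a random point, to approach a translate of $V_*$. The argument adapts Kotani's theory \cite{kotani} and the trace formula for reflectionless potentials \cite{craig}. For $z=E+i\eta$ with $\eta>0$, the Weyl functions $M_\pm(X,z)$ are Herglotz functions satisfying
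\begin{equation}
\pm\partial_XM_\pm=V-z-M_\pm^2,\qquad G=-\frac{1}{M_++M_-}.
\label{riccati}
\end{equation}
Put $\gamma(z)=\re w(z)=-\langle\re M_\pm\rangle$. Averaging $\partial_X\ln\im M_\pm$ gives $\eta\langle1/\im M_\pm\rangle=2\gamma$. Since $|G|^2/\im G\le\frac14\sum_\pm1/\im M_\pm$, we obtain
\begin{equation}
\langle\im G\rangle=\partial_\eta\gamma,\qquad
\Big\langle\frac{(\re G)^2}{\im G}\Big\rangle\le\frac\gamma\eta-\partial_\eta\gamma .
\label{kot}
\end{equation}
These relations are linear in the averages, so they survive the average $\av$.

The positive harmonic functions $\av\gamma(z)$ are bounded by $1+|z|+\av\langle\rho\rangle$, so they converge along a subsequence. By Eq.~(\ref{slack}), the limit vanishes inside the two bands, and its normal derivative vanishes off the bands. By reflection, $\gamma/\eta-\partial_\eta\gamma=O(\eta^2)$ locally inside the bands, and $\partial_\eta\gamma=O(\eta)$ locally off the bands.

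The distributions of $V$ are tight under locally uniform convergence, because $\langle\rho\rangle$ and $\langle(\partial\sqrt\rho)^2\rangle\le\cT/\Lambda$ are bounded on average. Herglotz functions form a normal family. So along a further subsequence $(V,M_\pm)$ converges in distribution to a stationary limit obeying Eq.~(\ref{riccati}). The limiting $M_\pm$ have $\im M_\pm\ge0$ for all $X$, so they lie in the Weyl disks of the limiting potential. They are therefore finite, and $M_\pm\simeq-\sqrt{-z}$ as $z\to i\infty$ \cite{atkinson}.

Applying Fatou's lemma to Eq.~(\ref{kot}), first along the subsequence and then as $\eta\to0$, we learn two things about the limiting $G$. With probability one it is purely imaginary almost everywhere on the bands. Off the bands it is real, analytic and increasing. Its phase is thus known on the real axis, apart from the position $\lambda(X)\in[E_2,E_3]$ of a single sign change. Together with $G\simeq1/(2\sqrt{-z})$, the phase determines $G$, which must have the form (\ref{green}).

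We insert this form into $2GG''-G'^2=4(V-z)G^2-1$, a consequence of Eq.~(\ref{riccati}), and compare polynomials in $z$. The result is
\begin{equation}
V=2(\lambda_0-\lambda),\quad\lambda'^2=4R(\lambda),\quad\lambda''=2R'(\lambda).
\label{ode}
\end{equation}
The only solutions in the gap are $\lambda=E_3-p^2m\,\mathrm{sn}^2p(X+a)$, so $V=V_*(X+a)$. As this holds for every subsequence, the profiles approach translates of $f$ locally uniformly, in probability. They also do so in mean square on any fixed interval, because the Lieb--Thirring inequality $\int\rho^3\le C\cT$ \cite{LT} makes $\rho^2$ uniformly integrable.

It remains to relate different strips. We may take the window $W$ to be at least one period wide. Inside it, $\rho_\up$ is close to a function $f(X+a(Y))$ and $\rho_\dn$ to a function $f(Y+b(X))$. By Eq.~(\ref{lock}) the two are close to each other. Consider any sequence of such pairs whose difference tends to zero in $L^2(W)$. One member is uniformly Lipschitz in $X$ and the other in $Y$. By the Kolmogorov--Riesz criterion a subsequence converges, and its limit has both forms,
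\begin{equation}
u(X,Y)=f(X+a(Y))=f(Y+b(X)).
\end{equation}
The first Fourier coefficient of $u$ in $X$ is a nonzero multiple of $e^{2\pi i\nu a(Y)}$. The last expression shows that it is smooth in $Y$, so $a$ can be chosen smooth. By Eq.~(\ref{ode}), $f'^2$ is a polynomial in $f$. Hence $(\partial_Yu)^2=(\partial_Xu)^2$, so $a'\equiv1$ or $a'\equiv-1$. Thus $u=f(X\pm Y+c)$, which proves (ii).

For (iii), assume $\tau<\tau_c$, so that all the $\mu_j$ lie in a fixed compact part of the open gap. Let $\Pi_j$ project on $h<\mu_j$. The slack in the first inequality of Eq.~(\ref{fill}) is $\Tr|h-\mu_j|[(1-\Pi_j)\Gamma_j+\Pi_j(1-\Gamma_j)]$, and it is $o(\Lambda)$ on average. By Eq.~(\ref{slack}), $h$ has on average $o(\Lambda)$ eigenvalues in any compact part of the open gap. We may therefore remove the factor $|h-\mu_j|$, and obtain, on average,
\begin{equation}
\Tr(\Gamma_j-\Pi_j)^2+\Tr\Gamma_j(1-\Gamma_j)=o(\Lambda).
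\label{pure}
\end{equation}

For the same reason $\Pi_j$ can be replaced by $\chi(h)$, where $\chi$ is a continuous function that drops from 1 to 0 inside the gap. Local convergence of $V$ implies strong resolvent convergence of $h$. So $\chi(h)$, seen from a random point, tends strongly to the projector on the filled Lam\'e band. For smooth, compactly supported $F$, the operator $F(-i\partial)$ is trace class when multiplied by the indicator of a bounded interval. Hence, on average,
\begin{equation}
\Lambda^{-1}\Tr F(-i\partial)\Gamma_j\to\int\frac{dk}{2\pi}\,F(k)\,\nu|\hat\phi(k)|^2 .
\end{equation}
The interpolation and the measurement change the left side by $O(g^2)$ and $O(s^{-2})$, respectively. This gives the momentum distribution, which is analytic because $\phi$ decays exponentially.

Finally, let $A$ be the full one-body density matrix of $\Psi_v$. Passing to the blocks $A_j$, and then to $\Gamma_j$, can only lower the trace of the square. So Eq.~(\ref{pure}) gives $\av\,\Tr A(1-A)=o(N)$. Take as reference the Slater determinant of the natural orbitals with occupation above $1/2$, and let $N_{\rm ex}$ count particles and holes relative to it. Its expectation is at most $2\Tr A(1-A)$. In this basis the pair operator $b$ is a sum of four quadratic terms, each bounded by $(N_{\rm ex}+2)^{1/2}$. Therefore $\av\|b\Psi_v\|^2=o(N)$.

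Averaged over outcomes, the measurement is equivalent to independent Gaussian phases of variance $1/4s^2$, one for each block and spin. Averaging $b$ over these phases gives $e^{-1/4s^2}b$. By Jensen's inequality, $\|b\Psi\|^2\le e^{1/2s^2}\av\|b\Psi_v\|^2=o(N)$. This completes the proof of the theorem.

We close with the opposite regime, $|U|\gg t_a$, from which the CPBM was originally inferred for $n\gtrsim0.8$ \cite{FF09}. The following statement concerns only the pair Hamiltonian through fourth order, at $t_b=0$ and on a periodic lattice of even size. At second order neighboring pairs repel with strength $2t_a^2/|U|$. This term is absent from the ring model of Ref.~\cite{FF09}, but it is much larger than the ring exchange, which is of order $t_a^4/|U|^3$. For $n\le1$ it confines the pairs to configurations in which no two are adjacent. At fourth order the only off-diagonal term is the plaquette ring exchange, projected on these configurations.

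Call an empty site with four occupied neighbors a {\it diamond}. Any ring exchange that moves one of its four pairs places a pair next to another of them, and is forbidden. Diamonds are thus exactly conserved, an instance of the fragmentation known in ring-exchange models \cite{frag}.

To count them, define the deficit of an empty site as its number of empty neighbors. The total deficit per lattice site is $4(1-n)$. A site of deficit 1 has a single empty neighbor, and the constraint forces that neighbor to have deficit 3 or 4. A site of deficit 3 can serve in this way for only one site, and a site of deficit 4 for at most four. So the empty sites that are not diamonds have mean deficit at least $8/5$. The density $d_\diamond$ of diamonds therefore satisfies $4(1-n)\ge\frac85(1-n/2-d_\diamond)$, that is,
\begin{equation}
d_\diamond\ge2n-3/2 .
\end{equation}
For $3/4<n\le1$ a finite fraction of the pairs is frozen, and no other pair can pass a frozen one along its row or column. At this order ring exchange does not produce a liquid in the proposed window. Higher orders, or $t_b\ne0$, can release the diamonds, and we make no claim about the resulting phase.

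In summary, we have solved the attractive Hubbard model with crossed anisotropic Fermi surfaces in the limit (\ref{scaling}), for all $\nu$ and all $t_b\le\tau_cU^2/t_a$. The ground state is a crystal of diagonal stripes, at the wave vector of the density wave seen in simulations \cite{cao}. This state is missed by mean-field theories that keep the density uniform. Our results are asymptotic. They establish order over any fixed number of stripe periods as $|U|\to0$, not long-range order at fixed $U$, and they do not exclude an additional weak superfluidity. They also leave open the region $|U|\approx3t_a$--$4t_a$ near half filling. Just above $\tau_c$ the energy is lowered by adding carriers of both spins to the upper band. This suggests a gapless stripe phase, a density-wave counterpart of the G-SF, which could be studied with the same reduction.

\end{document}
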